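# Optimal Hölder exponents for mixed local and nonlocal $p$-Laplace equations and systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $-\Delta_pu+A(-\Delta_p)^su=f\in L^q$ with $p\ge2$, Garain and Lindgren proved Hölder continuity of every order below $\min\{\frac{p-N/q}{p-1},\frac{sp}{p-1},1\}$. Later work gave $C^{1,\alpha}$ regularity for $q>N$ with an unspecified $\alpha$. We show that the optimal order is $\min\{\frac{p-N/q}{p-1},1+\alpha_*\}$ for every $s$, where $\alpha_*$ is the gradient exponent of $p$-harmonic functions. In the plane, for $p>2$, the optimal class is exactly $C^{1,1/(p-1)}$, even when $f=0$. We also treat $1<p<2$ and systems, and we find the optimal exponent for fractional $m$-Laplacians with measurable kernels.

## 1. Introduction

### Setting

Let $N\ge2$, $d\ge1$, $p,m\in(1,\infty)$ and $s\in(0,1)$. Put
$$\kappa=m(1-s),\qquad J_m(z)=|z|^{m-2}z,\qquad \Delta_pu=\operatorname{div}J_p(\nabla u).$$
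For a bounded, measurable, symmetric $a\ge0$ and $u:\mathbb R^N\to\mathbb R^d$, define
$$\langle\mathcal L_au,\varphi\rangle=\frac12\iint J_m(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))\frac{a(x,y)}{|x-y|^{N+sm}}\,dx\,dy .$$
A *solution* of
$$-\Delta_pu+\mathcal L_au=f\quad\text{in }\Omega\tag{1.1}$$
is a distributional solution $u\in W^{1,p}_{\rm loc}(\Omega)\cap W^{s,m}_{\rm loc}(\Omega)$ with $\int|u|^{m-1}(1+|y|)^{-N-sm}dy<\infty$. The case $m=p$, $a\equiv A$ is the model equation
$$-\Delta_pu+A(-\Delta_p)^su=f.\tag{1.2}$$

Let $\alpha_*=\alpha_*(N,d,p)\in(0,1]$ be the supremum of those $\alpha<1$ for which
$$[\nabla w]_{C^\alpha(B_{1/2})}\le C_\alpha\|w\|_{L^\infty(B_1)}$$
holds for all $p$-harmonic $w:B_1\to\mathbb R^d$. For $f\in L^q$, set
$$\gamma=\frac{p-N/q}{p-1},\qquad \alpha_q=\frac{1-N/q}{\max\{1,p-1\}}.$$
Note that $1+\alpha_q=\gamma$ when $p\ge2$.

### Previous results

The first three items concern $d=1$.

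* Garain and Lindgren [GL] treat (1.2) with $p\ge2$. They obtain $C^{0,\delta}$ for all $\delta<\min\{\gamma,\frac{sp}{p-1},1\}$. For $f=0$ they obtain all $\delta<1$, and $C^{1,\alpha}$ for some $\alpha$ if $sp<p-1$.
* De Filippis and Mingione [DM] prove $C^{1,\alpha}$ regularity for (1.1) when $sm<p$, $q>N$ and $a$ lies between two positive constants. They assume $u\in W^{s,m}(\mathbb R^N)$, and local boundedness if $m>p$. Biswas and Topp [BT] treat $sm\ge p$ with bounded $f$. Neither paper identifies the optimal $\alpha$.
* Chlebicka, Song, Youn and Zatorska-Goldstein [CSYZ] prove Riesz potential estimates and continuity criteria for $\nabla u$ when $m=p>2-1/N$. Byun, Kumar and Lee [BKL] prove Calderón–Zygmund estimates.
* Antonini and Baroni [AB] obtain explicit exponents for a general class of systems with $p=m=2$. The exponent is $\min\{1-N/q,2(1-s)\}$ for measurable kernels, and $1-N/q$ for translation-invariant ones ($N<q<\infty$).

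To my knowledge, for $p\neq2$ neither the optimal gradient exponent nor everywhere gradient regularity for systems was known.

### Results

**Theorem 1.** Let $1<p<\infty$ and $0\le A\le\Lambda$. Let $u$ solve (1.2) in $\Omega$ with $f\in L^q_{\rm loc}(\Omega)$. For $B_R=B_R(x_0)\Subset\Omega$ with $R\le1$, put
$$M=R^{-\frac Np}\|u\|_{L^p(B_R)}+\Big(AR^p\int_{\mathbb R^N\setminus B_R}\frac{|u(y)|^{p-1}\,dy}{|y-x_0|^{N+sp}}+R^{p-\frac Nq}\|f\|_{L^q(B_R)}\Big)^{\frac1{p-1}}.$$

(a) If $\max\{1,N/p\}<q<N$, then $R^\gamma[u]_{C^\gamma(B_{R/8})}\le CM$.

(b) If $N<q\le\infty$, $0<\alpha\le\alpha_q$ and $\alpha<\alpha_*$, then
$$R\|\nabla u\|_{L^\infty(B_{R/8})}+R^{1+\alpha}[\nabla u]_{C^\alpha(B_{R/8})}\le CM.\tag{1.3}$$

The constant $C$ depends only on $N,d,p,s,q,\Lambda$ and, in (b), on $\alpha$.

Part (b) is the main new statement. Part (a) completes the scale; in the scalar setting of [CSYZ] it can also be deduced from that paper.

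Since $\alpha_*>0$, the endpoint $\alpha=\alpha_q$ is admissible for all $N,d,p$ when $q$ is close to $N$. For $d=1$ and $p>2$, the inequality $\alpha_*>\frac1{p-1}$ is equivalent to the $C^{p'}$-conjecture for the $p$-Poisson equation [MWZ2, Theorem 2.2]. It holds for $N=2$ [ATU1]. By recent preprints, it also holds in each dimension for $p$ close to $2$ [LL] and for $p$ large [MWZ1, MWZ2]. This gives:

**Corollary.** Let $d=1$ and $p>2$. Suppose that $N=2$, or that $p$ is close to $2$ or large, depending on $N$. Then, for all $s\in(0,1)$ and $N<q\le\infty$, solutions of (1.2) belong to $C^{1,\frac{1-N/q}{p-1}}_{\rm loc}$.

For general kernels and $\tau\in[0,1]$, put
$$\|a\|_\tau=\sup a+\sup_{x,y,\ z\ne0}\frac{|a(x+z,y+z)-a(x,y)|}{|z|^\tau}.$$
Every bounded measurable kernel allows $\tau=0$. Every translation-invariant one allows $\tau=1$.

**Theorem 2.** Let $u$ solve (1.1) with $\|a\|_\tau<\infty$ and $f\in L^q_{\rm loc}(\Omega)$, $N<q\le\infty$. Assume one of the following:

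(i) $m\le p$;

(ii) $sm<p<m$ and $u\in L^\infty_{\rm loc}(\Omega)$;

(iii) $u\in W^{1,\infty}_{\rm loc}(\Omega)$.

Let $0<\alpha<\alpha_*$ satisfy
$$\alpha\le\alpha_q,\qquad\alpha\le\kappa+\tau,\qquad\alpha(p-m)\le\kappa,\tag{1.4}$$
with the last inequality strict if $\alpha(p-1)=1$. Then $u\in C^{1,\alpha}_{\rm loc}(\Omega)$.

For measurable kernels, (1.4) reads
$$\alpha\le\bar\alpha:=\min\Big\{\frac{1-N/q}{\max\{1,p-1\}},\ \frac{m(1-s)}{\max\{1,p-m\}}\Big\}.$$

**Theorem 3 (sharpness).** Fix $A>0$ and $s\in(0,1)$.

(a) If $q>N$ and $\alpha_q<\alpha<1$, then some solution of (1.2) with $f\in L^q$ is not in $C^{1,\alpha}_{\rm loc}$.

(b) If $q>N$ and $\bar\alpha<\alpha<1$, then some bounded Lipschitz solution of (1.1), with $f\in L^q$ and $a$ between two positive constants, is not in $C^{1,\alpha}_{\rm loc}$.

(c) If $p>2$, then (1.2) with $f=0$ has a solution in a ball about $0$ such that, for small $r$,
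$$cr^{\frac1{p-1}}\le\sup_{B_r}|\nabla u|\le Cr^{\frac1{p-1}},\qquad c>0.$$

(d) Let $q>N$ and $0<\alpha<1$. If (1.3) holds for all solutions with this $A$ and $s$, then it holds for $A=0$. In particular, $\alpha\le\alpha_*$.

Thus the supremum of the exponents in (1.3) is exactly $\min\{\alpha_q,\alpha_*\}$, and the threshold $\bar\alpha$ for measurable kernels cannot be raised. For $d=1$ and $p>2$, part (d) and [MWZ2] show that (1.3) with $q=\infty$ and $\alpha=\frac1{p-1}$ is equivalent to the $C^{p'}$-conjecture. We do not compute $\alpha_*$, and we do not decide the endpoint $\alpha=\alpha_*$ or the borderline case excluded after (1.4).

**Method.** As in [DM], the nonlocal term is treated as being of lower order. We write it as the divergence of a field that is smoother than $\nabla u$. We then separate points of large and small gradient, as is done for the $p$-Poisson equation in [ATU1, ATU2, LiL].

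The restriction $\frac{sp}{p-1}$ in [GL] comes from keeping the tails of the rescaled solutions bounded. We let these tails grow, and control only their product with the rescaled kernel. For $m=p$ this corresponds to the tail weight $R^p$ of [GK].

## 2. Tools

We write $\delta_hu=u(\cdot+h)-u$. Constants may depend on the fixed exponents, dimensions and radii. Each membership in a function space in Sections 2–4 comes with a bound depending only on these and on the bounds in the hypotheses.

### Local theory

Let $0<r<R\le1$, and let $u\in W^{1,p}(B_R;\mathbb R^d)$ solve $\Delta_pu=\operatorname{div}G$ in $B_R$. We use two known results, valid for all $p>1$ and $d\geq 1$.

**(L1)** If $G\in L^t(B_R)$ with $p'\le t<\infty$, then $u\in W^{1,(p-1)t}(B_r)$. See [Iw, DiM], and [AM] for the local form.

**(L2)** If $G\in C^\beta(B_R)$ with $0<\beta<1$, then $u\in C^{1,\theta}(B_r)$ for some $\theta=\theta(N,d,p,\beta)>0$. See [DiM, DKS].

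We also need a consequence of linear Schauder theory.

**(L3)** Let $0<\theta<\beta<1$, $u\in C^{1,\theta}(B_R)$ and $G\in C^\beta(B_R)$. Suppose $|\nabla u-\xi|\le|\xi|/2$ in $B_R$ for a constant matrix $\xi$ with $|\xi|\ge\eta>0$. Then $u\in C^{1,\beta}(B_r)$.

*Proof.* For small $h$ we have $\operatorname{div}(\mathbb A_h\nabla\delta_hu)=\operatorname{div}\delta_hG$ in a smaller ball, where $\mathbb A_h=\int_0^1DJ_p(\nabla u+t\delta_h\nabla u)\,dt$. These coefficients are uniformly positive definite and bounded in $C^\theta$. Also
$$\|\delta_hu\|_\infty+\|\delta_hG\|_{C^\theta}\le C|h|^{\beta-\theta}.$$
The interior Schauder estimate gives $[\delta_h\nabla u]_{C^\theta}\le C|h|^{\beta-\theta}$, so $|\delta_h^2\nabla u|\le C|h|^\beta$. Since $\beta<1$, this implies $\nabla u\in C^\beta(B_r)$. ∎

### Besov spaces

Let $(\psi_k)_{k\ge0}$ be the Schwartz kernels of an inhomogeneous Littlewood–Paley decomposition. Let $\mathcal B^\sigma_t=B^\sigma_{t,\infty}(\mathbb R^N)$, with norm $\sup_k2^{k\sigma}\|\psi_k*T\|_{L^t}$. We use the following standard facts [Tr].

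* $L^t\subset\mathcal B^0_t$ and $\mathcal B^\sigma_t\subset\mathcal B_\infty^{\sigma-N/t}$.
* $\mathcal B^\sigma_\infty=C^\sigma$ for $0<\sigma<1$.
* $\mathcal B_t^\sigma\subset L^{\tilde t}$ if $0\le1/t-1/\tilde t<\sigma/N$.
* $(1-\Delta)^{-1}$ maps $\mathcal B_t^\sigma$ to $\mathcal B_t^{\sigma+2}$.

**(B)** If $\sigma>0$ and $T\in\mathcal B_t^{\sigma-1}$, then $T=\operatorname{div}G$ in $B_1$ for some $G\in\mathcal B^\sigma_t$.

To see this, work componentwise. Let $w=(1-\Delta)^{-1}T$, take $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and put
$$G(x)=e_1\int_0^3(\zeta w)(x-\ell e_1)\,d\ell-\nabla w(x).$$

In particular, $f\in L^q(B_1)$ with $q>N$ equals $\operatorname{div}G_f$, where $G_f\in C^\beta$ for every $\beta\in(0,1)$ with $\beta\le1-N/q$. If $1<q<N$, the Newtonian potential gives instead $G_f\in L^{q^*}$, where $q^*=Nq/(N-q)$.

### Elementary inequalities

We have
$$|J_m(z)-J_m(w)|\le C|z-w|\cdot\begin{cases}(|z|+|w|)^{m-2},&m\ge2,\\ |w|^{m-2},&m<2.\end{cases}\tag{2.1}$$
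For every nonzero $d\times N$ matrix $\xi$,
$$\int_{S^{N-1}}|\xi\omega|^{m-2}d\omega\le C|\xi|^{m-2}.\tag{2.2}$$
For $m<2$ this follows by keeping the longest row of $\xi$ and using $m-2>-1$. Such spherical averaging is used in [KKL].

For $\theta\ge0$ and $0<\varepsilon\le1$, splitting the integral at $\ell=\varepsilon$ gives
$$\int_0^1(\varepsilon+\ell)^{\theta-1}\ell^{\kappa-1}d\ell\le C\varepsilon^{\beta-1}\tag{2.3}$$
whenever $\beta<1$ and $\beta\le\theta+\kappa$. It also holds when $\beta=1<\theta+\kappa$.

### Scaling

If $u$ solves (1.1), then $(u(x_0+r\,\cdot)-c)/(rL)$ solves (1.1) with data
$$\tilde a=r^\kappa L^{m-p}a(x_0+r\,\cdot,x_0+r\,\cdot),\qquad\tilde f=rL^{1-p}f(x_0+r\,\cdot).\tag{2.4}$$
For a solution $u$ in $B_1$ with data $(a,f)$, put
$$D(u)=\|a\|_\tau\Big(1+\int_{|y|>1}\frac{|u(y)|^{m-1}}{|y|^{N+sm}}dy\Big)+\|f\|_{L^q(B_1)}.$$
The tail will enter all estimates only through $D(u)$.

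## 3. The nonlocal term as a divergence

Let $u$ be a solution in $B_1$. Let $0<r<R\le1$ and $\rho=(R-r)/4$. Choose $\chi\in C_c^\infty(B_{r+2\rho};[0,1])$ with $\chi=1$ on $B_{r+\rho}$. For $0<|h|<\rho$, put
$$g_h(x)=\chi(x)\,a(x,x+h)\,J_m\big(\delta_hu(x)/|h|\big).$$
Splitting the double integral at $|x-y|=\rho$ gives
$$\mathcal L_au=T+f_1\quad\text{in }B_r,\tag{3.1}$$
where
$$\langle T,\varphi\rangle=\frac12\int_{|h|<\rho}\int_{\mathbb R^N}g_h\cdot\delta_h\varphi\,dx\,|h|^{\kappa-1-N}dh,$$
$$f_1(x)=\mathbf 1_{B_r}(x)\int_{|y-x|\ge\rho}J_m(u(x)-u(y))\frac{a(x,y)}{|x-y|^{N+sm}}\,dy.$$
Here $T$ is a compactly supported distribution on $\mathbb R^N$, and
$$|f_1(x)|\le CD(u)\Big(1+|u(x)|^{m-1}+\int_{B_1}|u|^{m-1}\Big).\tag{3.2}$$

**Lemma 4.**

(a) Let $0<\mu<1$ and $1\le t\le\infty$. If $\|g_h\|_{L^t}\le K|h|^{\mu-\kappa}$ for $0<|h|<\rho$, then $\|T\|_{\mathcal B_t^{\mu-1}}\le CK$.

(b) Let $0\le\theta\le\tau$. Suppose that $\|a\|_\tau+\|u\|_{C^{1,\theta}(B_R)}\le K$ and $|\nabla u|\ge1/K$ in $B_R$. Then $T\in\mathcal B_\infty^{\beta-1}$ for every $\beta\in(0,1)$ with $\beta\le\theta+\kappa$.

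*Proof.* Put $\varepsilon=2^{-k}$. We have
$$\psi_k*T=\frac12\int_{|h|<\rho}(g_h*\delta_{-h}\psi_k)\,|h|^{\kappa-1-N}dh.\tag{3.3}$$
For $0\le\theta\le1$,
$$\int(|z|+|h|)^\theta|\delta_{-h}\psi_k(z)|\,dz\le C|h|(\varepsilon+|h|)^{\theta-1}.\tag{3.4}$$
This follows from the mean value theorem if $|h|\le\varepsilon$, and from the triangle inequality otherwise.

(a) By Young's convolution inequality and (3.4) with $\theta=0$,
$$\|\psi_k*T\|_{L^t}\le CK\int_0^1(\varepsilon+\ell)^{-1}\ell^{\mu-1}d\ell\le CK\varepsilon^{\mu-1}.$$

(b) Fix $x\in\mathbb R^N$ and write $\omega=h/|h|$. If $x\in B_{r+2\rho}$, put
$$c_h=\chi(x)a(x,x+h)J_m(\nabla u(x)\omega),\qquad W(\omega)=1+|\nabla u(x)\omega|^{m-2}.$$
Otherwise put $c_h=0$ and $W=1$. By (2.2), $\int_{S^{N-1}}W\le C$ uniformly in $x$. We claim that
$$|g_h(y)-c_h|\le CW(\omega)(|x-y|+|h|)^\theta\quad\text{for all }y.\tag{3.5}$$

If $x$ or $y$ lies outside $B_{r+2\rho}$, the left side is at most $C|\chi(x)-\chi(y)|$, which suffices. If both lie inside, then
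$$\big|\delta_hu(y)/|h|-\nabla u(x)\omega\big|\le C(|x-y|+|h|)^\theta,$$
$$|\chi(y)a(y,y+h)-\chi(x)a(x,x+h)|\le C|x-y|^\theta,$$
and (2.1) gives (3.5).

Since $\int\delta_{-h}\psi_k=0$, we may replace $g_h$ by $g_h-c_h$ when evaluating (3.3) at $x$. Then (3.5), (3.4) and (2.3) give
$$|\psi_k*T(x)|\le C\int_0^1(\varepsilon+\ell)^{\theta-1}\ell^{\kappa-1}d\ell\le C\varepsilon^{\beta-1}.\qquad∎$$

**Proposition 5.** Let $u$ be a solution in $B_1$ with $\|u\|_{W^{1,p}(B_1)}+D(u)\le K$. Assume one of the following:

(i) $m\le p$;

(ii) $sm<p<m$ and $\|u\|_{L^\infty(B_1)}\le K$;

(iii) $\|u\|_{W^{1,\infty}(B_1)}\le K$.

If $q>N$, then $\|u\|_{C^{1,\theta_0}(B_{1/2})}\le C(K)$ for some $\theta_0=\theta_0(N,d,p,m,s,q)>0$. If (i) holds and $\max\{1,N/p\}<q<N$, then $\|u\|_{C^\gamma(B_{1/2})}\le C(K)$.

*Proof.* Let $\mu=\min\{\frac12,\kappa\}$ in cases (i) and (iii), and $\mu=\min\{\frac12,p-sm\}$ in case (ii). Then
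$$|g_h|\le C\chi\,|h|^{\mu-\kappa}\big(1+|\delta_hu|^{p-1}/|h|^{p-1}\big).$$
This is immediate in cases (i) and (iii). In case (ii), use $|\delta_hu|^{m-1}\le C|\delta_hu|^{p-1}$ and $p-m\ge\mu-\kappa$.

Suppose $u\in W^{1,(p-1)t}(B_R)$ with $p'\le t<\infty$. This holds initially with $t=p'$ and $R=1$. Then $\|g_h\|_{L^t}\le C|h|^{\mu-\kappa}$, and $f_1\in L^t$ by (3.2). Lemma 4(a) and (B) give
$$\Delta_pu=\operatorname{div}(G-G_f)\quad\text{in }B_r,\qquad G\in\mathcal B^\mu_t.$$
By (L1), on a smaller ball we may replace $t$ by any finite $\tilde t\ge t$ such that $1/t-1/\tilde t\le\mu/(2N)$ and $G_f\in L^{\tilde t}(B_1)$. We repeat this a fixed finite number of times, keeping all radii above $1/2$.

If $q>N$, we reach some $t>N/\mu$. Then $G-G_f$ is Hölder continuous, and (L2) applies.

If $\max\{1,N/p\}<q<N$, then $(p-1)q^*>\max\{N,p\}$, and we reach $t=q^*$. Morrey's inequality gives the exponent $1-\frac N{(p-1)q^*}=\gamma$. ∎

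## 4. The optimal exponent

In this section $q>N$ and $\alpha$ is as in Theorem 2. Call a solution $v$ in $B_1$, with any data $(a,f)$, *normalized* if
$$v(0)=0,\qquad\|\nabla v\|_{L^\infty(B_1)}\le1,\qquad D(v)\le1.$$
By Proposition 5, normalized solutions are uniformly bounded in $C^{1,\theta_0}(B_{1/2})$. Applying the proposition on small balls shows that they lie in $C^1(B_1)$.

**Lemma 6 (large gradient).** If $v$ is normalized and $|\nabla v(0)|\ge\eta>0$, then
$$|\nabla v(x)-\nabla v(0)|\le C(\eta)|x|^\alpha\quad\text{in }B_1.$$

*Proof.* There is $R=R(\eta)\le1/2$ such that $|\nabla v-\nabla v(0)|\le|\nabla v(0)|/2$ in $B_R$.

Suppose $v\in C^{1,\theta}(B_R)$ with $0<\theta<\alpha$, and put $\beta=\min\{\alpha,\theta+\kappa\}$. By (1.4),
$$\beta\le\min\{\theta,\tau\}+\kappa,\qquad\beta\le1-N/q.$$
Apply Lemma 4(b) with exponent $\min\{\theta,\tau\}$. Together with (3.2) and (B), it shows that in $B_{R/2}$ the distribution $\Delta_pv$ is the divergence of a $C^\beta$ field. By (L3), $v\in C^{1,\beta}(B_{R/4})$.

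Starting from $\theta_0$, finitely many such steps bound $v$ in $C^{1,\alpha}$ on a fixed ball about $0$. Outside that ball, use $|\nabla v|\le1$. ∎

**Lemma 7 (small gradient).** There are $\lambda\in(0,1/4)$ and $\eta\in(0,1)$ such that every normalized $v$ with $|\nabla v(0)|\le\eta$ and $D(v)\le\eta$ satisfies $\sup_{B_\lambda}|\nabla v|\le\lambda^\alpha$.

*Proof.* Fix $\alpha'\in(\alpha,\alpha_*)$. A $p$-harmonic $w$ in $B_{1/2}$ with $|w|\le1$ and $\nabla w(0)=0$ satisfies $|\nabla w(x)|\le C_1|x|^{\alpha'}$ in $B_{1/4}$. Choose $\lambda$ with $C_1\lambda^{\alpha'}\le\lambda^\alpha/2$.

Suppose no $\eta$ works. Then there are normalized $v_j$ with $\nabla v_j(0)\to0$, $D(v_j)\to0$ and $\sup_{B_\lambda}|\nabla v_j|>\lambda^\alpha$. A subsequence converges in $C^1(\overline B_{1/2})$ to some $w$. By (3.1) and (3.2),
$$|\langle\Delta_pv_j,\varphi\rangle|\le C_\varphi D(v_j)\to0\quad\text{for }\varphi\in C_c^\infty(B_{1/2}).$$
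So $w$ is $p$-harmonic, $|w|\le 1$ and $\nabla w(0)=0$. Hence $\sup_{B_\lambda}|\nabla w|\le\lambda^\alpha/2$, a contradiction. ∎

**Proposition 8.** If $u$ is a solution in $B_1$ with $\|u\|_{W^{1,\infty}(B_1)}+D(u)\le K$, then $[\nabla u]_{C^\alpha(B_{1/2})}\le C(K)$.

*Proof.* **Step 1: the rescaled data stay small.** Put
$$\nu_1=\kappa-\alpha(p-m),\qquad\nu_2=1-\alpha(p-1).$$
By hypothesis, $\nu_1\ge0$, $\nu_2\ge N/q$ and $\max\{\nu_1,\nu_2\}>0$. Moreover,
$$(1+\alpha)(m-1)-sm=\nu_1-\nu_2.\tag{4.1}$$

Take $\lambda,\eta$ from Lemma 7. Let $v$ be normalized, with data $(a,f)$, and suppose that
$$\sup_{B_{\lambda^j}}|\nabla v|\le\lambda^{j\alpha}\quad\text{for }0\le j\le k.\tag{4.2}$$
Let $r=\lambda^k$ and $v_k=r^{-1-\alpha}v(r\,\cdot)$. By (2.4), the data of $v_k$ satisfy
$$\|a_k\|_\tau\le r^{\nu_1}\|a\|_\tau,\qquad\|f_k\|_{L^q(B_1)}\le r^{\nu_2-N/q}\|f\|_{L^q(B_1)}.$$
By (4.2), $|v(y)|\le\lambda^{-\alpha}|y|^{1+\alpha}$ for $r\le|y|<1$. Using (4.1) twice, we get
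$$\begin{aligned}\|a_k\|_\tau\int_{|y|>1}\frac{|v_k|^{m-1}}{|y|^{N+sm}}dy&\le\|a\|_\tau\,r^{\nu_2}\int_{|y|>r}\frac{|v|^{m-1}}{|y|^{N+sm}}dy\\&\le D(v)\Big(1+C\int_r^1\ell^{\nu_1}\Big(\frac r\ell\Big)^{\nu_2}\frac{d\ell}\ell\Big).\end{aligned}$$
The last integral is at most $1/\max\{\nu_1,\nu_2\}$. Hence
$$D(v_k)\le C_2D(v),\tag{4.3}$$
with $C_2\ge1$ independent of $k$ and $v$.

**Step 2: iteration.** Let $v$ be normalized with $D(v)\le\eta/C_2$. We claim that
$$|\nabla v(x)-\nabla v(0)|\le C|x|^\alpha\quad\text{in }B_1.\tag{4.4}$$

Condition (4.2) holds for $k=0$. If it holds for $k$, then $v_k$ is normalized and $D(v_k)\le\eta$ by (4.3). If also $|\nabla v_k(0)|\le\eta$, Lemma 7 gives (4.2) for $k+1$.

If this continues for all $k$, then $\nabla v(0)=0$ and (4.4) follows from (4.2). Otherwise, let $k$ be the first index with $|\nabla v_k(0)|>\eta$. For $|x|<\lambda^k$, Lemma 6 applied to $v_k$ gives (4.4). For $\lambda^k\le|x|<1$, (4.2) gives $|\nabla v(x)|+|\nabla v(0)|\le2\lambda^{-\alpha}|x|^\alpha$.

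**Step 3: reduction to small data.** For $x_0\in B_{1/2}$ and $r\le1/2$, put
$$v=\frac{u(x_0+r\,\cdot)-u(x_0)}{rK}.$$
Then $v(0)=0$ and $|\nabla v|\le1$ in $B_1$. By (2.4) and the Lipschitz bound,
$$\begin{aligned}D(v)&\le C(K)\Big(r^\kappa+r^{1-N/q}+r\|a\|_\tau\int_{|y-x_0|>r}\frac{|u(y)-u(x_0)|^{m-1}}{|y-x_0|^{N+sm}}dy\Big)\\&\le C(K)\Big(r^\kappa+r^{1-N/q}+r+r\int_r^1\ell^{\kappa-2}d\ell\Big).\end{aligned}$$
This tends to $0$ with $r$. Fix $r=r(K)$ so that $D(v)\le\eta/C_2$. Then (4.4) gives $|\nabla u(x)-\nabla u(x_0)|\le C|x-x_0|^\alpha$ for $|x-x_0|<r$. The bound on $\nabla u$ handles larger distances. ∎

**Proof of Theorem 2.** Rescale a small ball about any point of $\Omega$ to $B_1$. Proposition 5 shows that $u$ is locally Lipschitz. After another rescaling, Proposition 8 applies. ∎

**Proof of Theorem 1.** We may assume $M>0$. Replace $u$ by $u(x_0+R\,\cdot)/M$. Then $\|u\|_{L^p(B_1)}\le1$ and $D(u)\le\Lambda+1$, with $\tau=1$.

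Take $\zeta\in C_c^\infty(B_{3/4};[0,1])$ with $\zeta=1$ on $B_{1/2}$. Test the equation with $\varphi=\zeta^pu$, which is admissible by density, and use (3.1) with radii $3/4$ and $1$. If $\zeta(x)\ge\zeta(y)$ and $z=u(x)-u(y)$, Young's inequality gives
$$\begin{aligned}J_p(z)\cdot(\varphi(x)-\varphi(y))&\ge\zeta(x)^p|z|^p-p\zeta(x)^{p-1}|z|^{p-1}|u(y)||\zeta(x)-\zeta(y)|\\&\ge-C|u(y)|^p|x-y|^p.\end{aligned}$$
Thus $\langle T,\varphi\rangle\ge-C$. Both $f_1$ and $G_f$ are bounded in $L^{p'}(B_1)$. Therefore
$$\|\zeta\nabla u\|_{L^p}^p\le C\big(1+\|\zeta\nabla u\|_{L^p}^{p-1}+\|\zeta\nabla u\|_{L^p}\big),$$
and $\|u\|_{W^{1,p}(B_{1/2})}\le C$.

Apply Proposition 5, rescaled to $B_{1/2}$. It gives (a), and for $q>N$ it gives a Lipschitz bound on $B_{1/4}$. Since $m=p$ and $\tau=1$, the last two inequalities in (1.4) hold strictly. So Proposition 8, rescaled to $B_{1/4}$, gives (b). ∎

## 5. Proof of Theorem 3

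For (a)–(c) it suffices to take $d=1$, setting the other components equal to zero.

**Lemma 9.** Let $0<b<1$ and $\iota\in\{0,1\}$. Let $(P,\varrho)$ be either $(|x|^{1+b},|x|)$ or $(x_1|x_1|^b,|x_1|)$. Let $u$ be bounded and Lipschitz on $\mathbb R^N$, with $u=\iota x_1+P$ on $\{\varrho<2\}$. Then, where $\varrho$ is small, $\mathcal L_1u$ is a function and
$$|\mathcal L_1u|\le C\varrho^{\,e-1}.$$
If $\iota=1$, this holds with $e=b$. If $\iota=0$, it holds for every $e\in(0,1)$ with $e\le b(m-1)+\kappa$, and also for $e=1$ when $b(m-1)+\kappa>1$.

*Proof.* Fix $x$ with $\varrho=\varrho(x)>0$ small. For $0<\ell\le1$ and $|\omega|=1$,
$$|\delta_{\ell\omega}u(x)/\ell-\nabla u(x)\cdot\omega|\le C\ell(\varrho+\ell)^{b-1}.$$
Put $S(\ell)=\int_{S^{N-1}}J_m(\delta_{\ell\omega}u(x)/\ell)\,d\omega$. The function $J_m(\nabla u(x)\cdot\omega)$ is odd in $\omega$, so we may subtract it and apply (2.1) and (2.2).

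If $\iota=1$, then $|\nabla u(x)|\approx1$, and we get $|S(\ell)|\le C\ell\varrho^{b-1}$.

If $\iota=0$, then $|\nabla u(x)|\approx\varrho^b$, and we get $|S(\ell)|\le C\ell\varrho^{b(m-1)-1}$ for $\ell\le\varrho$. For $\ell\ge\varrho$ we have directly $|S(\ell)|\le C\ell^{b(m-1)}$. Together,
$$|S(\ell)|\le C\ell(\varrho+\ell)^{b(m-1)-1}.$$

Hence $\int_0^1|S(\ell)|\ell^{\kappa-2}d\ell\le C\varrho^{e-1}$ in both cases, by (2.3) when $\iota=0$. Interactions at distance greater than $1$ contribute a bounded term. So the operators truncated to $|x-y|>\varepsilon$ converge almost everywhere as $\varepsilon\to0$, with the locally integrable majorant $C\varrho^{e-1}$. Their limit is the distribution $\mathcal L_1u$. ∎

### Part (a), and part (b) when $\bar\alpha=\alpha_q$

In both cases $\alpha_q(p-m)\le\kappa$. Take $a\equiv A$ and $b\in(\alpha_q,\alpha)$. Take $u$ as in Lemma 9 with $P=|x|^{1+b}$, and put $f=-\Delta_pu+A\mathcal L_1u$. Then $u\notin C^{1,\alpha}$ near $0$, and it remains to check that $f\in L^q$ there.

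If $p\le2$, take $\iota=1$. Then $|f|\le C|x|^{b-1}$ near $0$, and $b>1-N/q$.

If $p>2$, take $\iota=0$. Then $\Delta_pu=c|x|^{b(p-1)-1}$, and
$$b(p-1)>1-\frac Nq,\qquad b(m-1)+\kappa>\alpha_q(m-1)+\alpha_q(p-m)=1-\frac Nq.$$
With Lemma 9, this gives $f\in L^q$ near $0$.

### Part (b) when $\bar\alpha<\alpha_q$

We construct a solution with $f=0$. Put $b=\bar\alpha$, and choose the parameters as follows.

* If $p-m\le1$, then $b=\kappa$. Take $\iota=1$ and $e=\kappa$.
* If $p-m>1$, then $b=\frac\kappa{p-m}<\frac1{p-1}$. Take $\iota=0$ and $e=b(p-1)=b(m-1)+\kappa$.

In both cases $0<e<1$. Let $U(t)=\iota t+t|t|^b$ for $|t|\le2$, extended continuously by constants. Put $u(x)=U(x_1)$, so that $u\notin C^{1,\alpha}$ near $0$.

For small $x_1>0$ we have $\Delta_pu\approx x_1^{e-1}$. By Lemma 9, there are $a_0,t_0>0$ such that $H=\Delta_pu-a_0\mathcal L_1u$, an odd function of $x_1$ alone, satisfies
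$$H(t)\approx t^{e-1}\quad\text{for }0<t\le t_0.$$

Let $I_j=(2^{-j-1}t_0,2^{-j}t_0]$ for $j\ge0$. For $t,t'>0$, put
$$k(t,t')=c_0\frac{(U(t)+U(t'))^{m-1}}{(t+t')^{1+sm}},\qquad c_0=\int_{\mathbb R^{N-1}}(1+|z|^2)^{-\frac{N+sm}2}dz.$$
By the choice of $e$, we have $k(t,t')\approx t^{e-2}$ for $t,t'\in I_j$, uniformly in $j$. Define
$$w(t,t')=\frac{H(t)H(t')}{k(t,t')\int_{I_j}H}\quad\text{if }t,t'\in I_j\text{ for some }j,$$
and $w=0$ otherwise. Then $w$ is symmetric and nonnegative. It is bounded because $\int_{I_j}H\approx t^e$ for $t\in I_j$.

Put $a_1(x,y)=w(|x_1|,|y_1|)\mathbf 1_{\{x_1y_1<0\}}$. For $x_1=t\in I_j$, integrating first in $y_2,\dots,y_N$ gives
$$\int J_m(u(x)-u(y))\frac{a_1(x,y)}{|x-y|^{N+sm}}dy=\int_{I_j}k(t,t')w(t,t')\,dt'=H(t).$$
By oddness, the left side equals $H(x_1)$ for $-t_0<x_1<0$ too. For each $x$ the integrand has one sign, and $H$ is locally integrable. So Fubini's theorem gives $\mathcal L_{a_1}u=H$ as distributions in $\{|x_1|<t_0\}$. Therefore $-\Delta_pu+\mathcal L_{a_0+a_1}u=0$ there.

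### Part (c)

For $0<\varepsilon\le1$, put $g=\varepsilon^{-1/(p-1)}\mathbf 1_{\mathbb R^N\setminus B_3}$. By [GL, Theorem 1.1], there is a unique $u$ with $u|_{B_1}\in W^{1,p}_0(B_1)$ and $u=g$ outside $B_1$ that solves
$$-\Delta_pu+\varepsilon(-\Delta_p)^su=0\quad\text{in }B_1.$$
By uniqueness, $u$ is radial.

Test with $u\mathbf 1_{B_1}$. Pairs in $B_3\times B_3$ contribute nonnegatively. For $x\in B_1$ and $|y|>3$, monotonicity gives $\varepsilon J_p(u(x)-g(y))u(x)\ge-u(x)$. Hence $\|\nabla u\|_{L^p(B_1)}^p\le C\|u\|_{L^1(B_1)}$. It follows that $\|u\|_{W^{1,p}(B_1)}+D(u)\le C$ uniformly in $\varepsilon$. Proposition 5 gives a uniform bound in $C^1(B_{1/2})$.

*Upper bound.* For radial solutions, Lemma 7 holds with any $\alpha>0$ and $\lambda=1/8$. Indeed, the limit $w$ in its proof is then radial and $p$-harmonic in a ball, hence constant.

Run the proof of Proposition 8 at $x_0=0$ with $\alpha=\frac1{p-1}$, so that $\nu_1=\kappa>0$ and $\nu_2=0$. All rescalings are radial and have zero gradient at $0$, so the iteration never stops. Thus, uniformly in $\varepsilon$,
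$$|\nabla u(x)|\le C|x|^{\frac1{p-1}}\quad\text{in }B_{1/2}.\tag{5.1}$$

*Lower bound.* By (5.1), $|u(y)-u(0)|^{p-1}\le C|y|^p$ in $B_{1/2}$. Hence
$$Q=\varepsilon\int_{\mathbb R^N}J_p(u(0)-u(y))\,|y|^{-N-sp}dy$$
converges absolutely, and $B_3$ contributes $O(\varepsilon)$. The rest equals
$$J_p\big(\varepsilon^{\frac1{p-1}}u(0)-1\big)\int_{|y|>3}|y|^{-N-sp}dy,$$
which has a negative limit as $\varepsilon\to0$. Fix $\varepsilon$ with $Q\ne0$.

Take $\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$, and put $\varphi_r=r^{-N}\varphi(\cdot/r)$. By (5.1), pairs in $B_{2r}\times B_{2r}$ contribute $O(r^{p-sp})$ to $\langle\mathcal L_\varepsilon u,\varphi_r\rangle$. The other pairs contribute
$$\varepsilon\int\varphi(z)\int_{|y|>2r}\frac{J_p(u(rz)-u(y))}{|rz-y|^{N+sp}}\,dy\,dz.$$
Here $|rz-y|\ge|y|/2$, and $|u(rz)-u(y)|^{p-1}\le C|y|^p$ for $2r<|y|<1/2$. By dominated convergence, this term tends to $Q$ as $r\to0$. So for small $r$ the equation gives
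$$\frac{|Q|}2\le\Big|\int J_p(\nabla u)\cdot\nabla\varphi_r\Big|\le\frac Cr\sup_{B_r}|\nabla u|^{p-1}.$$

Finally, let $R_0=(\varepsilon/A)^{1/\kappa}$. Then $u(\cdot/R_0)$ solves (1.2) in $B_{R_0}$ with $f=0$ and the given $A$.

### Part (d)

The dilation just used leaves $M$ and (1.3) invariant, and it shrinks balls when $\varepsilon\le A$. So (1.3) holds, with the same constant, for every coefficient $\varepsilon\in(0,A]$.

Let $-\Delta_pw=f\in L^q$ in a neighbourhood of $\overline B_R$. Take a slightly larger ball $B'$, and modify $w$ outside $B'$ so that $w\in W^{1,p}(\mathbb R^N)$. Put
$$E(u)=\int_{B'}\Big(\frac1p|\nabla u|^p-f\cdot u\Big).$$
Let $u_\varepsilon$ minimize $E(u)+\frac\varepsilon{2p}[u]^p_{W^{s,p}(\mathbb R^N)}$ over $w+W_0^{1,p}(B')$. Then $u_\varepsilon$ solves (1.2) in $B'$ with coefficient $\varepsilon$, and $E(u_\varepsilon)\le E(w)+C\varepsilon$.

On this class $E$ is coercive and strictly convex, with minimizer $w$. Hence $u_\varepsilon\to w$ weakly in $W^{1,p}$ and strongly in $L^p(\mathbb R^N)$. The tail term in $M$ tends to zero. By the Arzelà–Ascoli theorem, (1.3) passes to the limit. Taking $f=0$ and covering $B_{1/2}$ by small balls gives $\alpha\le\alpha_*$. ∎

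## References

[AB] C. A. Antonini, P. Baroni, *Partial regularity for vectorial local-nonlocal problems*, arXiv:2607.15795.

[AM] E. Acerbi, G. Mingione, *Gradient estimates for the $p(x)$-Laplacean system*, J. Reine Angew. Math. 584 (2005).

[ATU1] D. J. Araújo, E. V. Teixeira, J. M. Urbano, *A proof of the $C^{p'}$-regularity conjecture in the plane*, Adv. Math. 316 (2017); amended version, arXiv:1901.03827.

[ATU2] D. J. Araújo, E. V. Teixeira, J. M. Urbano, *Towards the $C^{p'}$-regularity conjecture in higher dimensions*, Int. Math. Res. Not. 2018, no. 20.

[BKL] S.-S. Byun, D. Kumar, H.-S. Lee, *Global gradient estimates for the mixed local and nonlocal problems with measurable nonlinearities*, Calc. Var. PDE 63 (2024).

[BT] A. Biswas, E. Topp, *Interior $C^{1,\alpha}$ regularity of mixed local-nonlocal $(p,q)$-energy minimizers for $p\le sq$*, arXiv:2512.07481.

[CSYZ] I. Chlebicka, K. Song, Y. Youn, A. Zatorska-Goldstein, *Riesz potential estimates for mixed local-nonlocal problems with measure data*, arXiv:2401.04549.

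[DiM] E. DiBenedetto, J. Manfredi, *On the higher integrability of the gradient of weak solutions of certain degenerate elliptic systems*, Amer. J. Math. 115 (1993).

[DKS] L. Diening, P. Kaplický, S. Schwarzacher, *BMO estimates for the $p$-Laplacian*, Nonlinear Anal. 75 (2012).

[DM] C. De Filippis, G. Mingione, *Gradient regularity in mixed local and nonlocal problems*, Math. Ann. 388 (2024).

[GK] P. Garain, J. Kinnunen, *On the regularity theory for mixed local and nonlocal quasilinear elliptic equations*, Trans. Amer. Math. Soc. 375 (2022).

[GL] P. Garain, E. Lindgren, *Higher Hölder regularity for mixed local and nonlocal degenerate elliptic equations*, Calc. Var. PDE 62 (2023); arXiv:2204.13196.

[Iw] T. Iwaniec, *Projections onto gradient fields and $L^p$-estimates for degenerated elliptic operators*, Studia Math. 75 (1983).

[KKL] J. Korvenpää, T. Kuusi, E. Lindgren, *Equivalence of solutions to fractional $p$-Laplace type equations*, J. Math. Pures Appl. 132 (2019).

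[LiL] E. Lindgren, P. Lindqvist, *Regularity of the $p$-Poisson equation in the plane*, J. Anal. Math. 132 (2017).

[LL] S.-C. Lee, T. Lee, *The $C^{p'}$-regularity conjecture near $p=2$*, arXiv:2609.09966.

[MWZ1] D. Ma, P. Wang, H. Zhu, *The $C^{p'}$-regularity conjecture at large exponents*, arXiv:2612.05326.

[MWZ2] D. Ma, P. Wang, H. Zhu, *The $C^{p'}$-regularity conjecture and the strict Hölder exponent gap*, arXiv:2612.14421.

[Tr] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
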